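\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Ranklm}{Rank lemma}
\newtheorem*{RSineq}{Rogers-Shephard inequality}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\real}[1]{\mathbb{R}^{#1}}
\newcommand{\set}[2]{\{ {#1} \:|\: {#2} \}}
\newcommand{\ipr}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\one}{\bm{1}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}

\begin{document}
\title[Sums of a Fixed Number of Unit Vectors]{Sums of a Fixed Number of Unit Vectors in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel proved that a set $S$ of unit vectors in an $n$-dimensional
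Minkowski space has at most $2n$ elements if all its subset sums have norm at
most $1$. For which $k$ is it enough to assume this for the sums of exactly $k$
vectors? We prove that $|S|\leq 2n$ whenever
$\sqrt{n/2}\leq k\leq 2n-\sqrt{n/2}$, where the lower limit was previously about
$0.449n$. The term $\sqrt{n/2}$ is asymptotically best possible at both ends. We
also describe the extremal norms, disprove two conjectures of Swanepoel and
prove a third, and lower the bound for $k=2$ from $2^{n+1}$ to $1.14^n$ for
large $n$.
\end{abstract}
\maketitle

\section{Introduction}
Unit vectors with small subset sums appear in the work of Lawlor and Morgan
\cite{LM} on the Steiner points of shortest networks. F\"uredi, Lagarias and
Morgan \cite{FLM} asked how many unit vectors an $n$-dimensional normed space can
contain if every subset sum lies in the unit ball. Swanepoel \cite{S96} showed
that the answer is $2n$, attained only in $\ell^n_\infty$. In \cite{S16} he
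obtained the same bound from the sums of exactly $k$ vectors, for any one $k$
between about $0.449n$ and $2n-\sqrt{n/2}$.

Our main result (theorem~\ref{mainth}) extends this down to $k=\sqrt{n/2}$ and
describes the case of equality. Its case $k=n$ contains the whole of the theorem
of \cite{S96}. Theorem~\ref{thfail} shows that neither occurrence of
$\sqrt{n/2}$ can be reduced by a constant factor. Along the way we settle three
conjectures from \cite{S16}, and improve the exponential bound for pairwise
sums from \cite{S96}.

\section{Preliminaries}
Throughout, $k,n\geq 2$ are integers, and $(\real{n},\Phi)$ is a
{\it Minkowski space}, that is, $\Phi$ is a norm on $\real{n}$. We write $\vx(i)$
for the coordinates of $\vx$, $\ve_i$ for the standard basis vectors, $\one$ for
the all-ones vector, and $\Phi_p$ for the norm of $\ell^n_p$. The sum of the
coordinates of $\vx$ is $\sigma(\vx)$. A {\it family} of vectors is finite, and
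may have repeated members. It is {\it $k$-collapsing} if the sum of any $k$ of its
members has norm at most $1$.

Let $m\geq k+2$. We call a row of a real $m\times m$ matrix {\it admissible} if
its diagonal entry is $1$ and its other entries, listed as
$b_1\geq\dots\geq b_{m-1}$, satisfy
\begin{equation}\label{adm}
 b_1+\dots+b_{k-1}\leq 0,\qquad b_{m-k}+\dots+b_{m-1}\geq -1.
\end{equation}
Equivalently, any $k-1$ of the $b_j$ have sum at most $0$, and any $k$ have sum at
least $-1$. It follows that $b_j\leq 0$ for $j\geq k-1$, and that
\begin{equation}\label{top}
 b_1\leq-(b_2+\dots+b_{k-1})\leq 1+b_k+b_{k+1}.
\end{equation}
A matrix is admissible if all its rows are. The following passage between vectors
and matrices is essentially that of \cite{S16}.

\begin{lemma}\label{dict}
Let $m\geq k+2$. If $\vx_1,\dots,\vx_m$ is a $k$-collapsing family of vectors of
norm at least $1$ in $(\real{n},\Phi)$, then there are linear functionals $f_i$
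with $|f_i|\leq\Phi$ such that the matrix $(f_i(\vx_j))$ is admissible and has rank
at most $n$. Conversely, the columns of an admissible $m\times m$ matrix of rank at
most $n$ form a $k$-collapsing family of distinct unit vectors in some
$n$-dimensional Minkowski space.
\end{lemma}
\begin{proof}
Choose $f_i$ with $|f_i|\leq\Phi$ and $f_i(\vx_i)=1$. Applying $f_i$ to sums of $k$
vectors, with and without $\vx_i$, gives \eqref{adm}.

Conversely, an admissible row has
$b_{m-1}\geq-1-(b_1+\dots+b_{k-1})\geq-1$. It also has $b_1<1$, by \eqref{top},
since $b_1>0$ forces $b_{k-1}<0$. By \eqref{adm}, any $k$ of its entries
therefore have sum in $[-1,1]$. Thus the columns are distinct unit vectors of
$\ell^m_\infty$ and are $k$-collapsing. Their span embeds isometrically in an
$n$-dimensional space.
\end{proof}

We need two standard tools. The first is a row-by-row form of the rank bound
used in \cite{Alon,S16}.

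\begin{Ranklm}
If a real $m\times m$ matrix $A$ has non-zero rows $\va_1,\dots,\va_m$, then
$$\rank A\geq\sum_{i=1}^m \frac{\va_i(i)^2}{\Phi_2(\va_i)^2}.$$
\end{Ranklm}
Indeed, if $\Pi$ is the orthogonal projection onto the row space, then
$\rank A=\sum_i\Phi_2(\Pi\ve_i)^2$ and
$|\va_i(i)|=|\ipr{\va_i}{\Pi\ve_i}|\leq\Phi_2(\va_i)\Phi_2(\Pi\ve_i)$.
The second tool is proved in \cite{RS}.

\begin{RSineq}
If $P\subseteq\real{d}$ is a convex body, then $\vol(P-P)\leq\binom{2d}{d}\vol(P)$.
\end{RSineq}

\section{Extremal Problems}
In this section $S$ is a family of vectors of norm at least $1$ in
$(\real{n},\Phi)$. We consider the following conditions:
$$\begin{array}{lll}
 (A) & \Phi(\sum_{\vx\in I}\vx)\leq 1\text{ for all }I\subseteq S
     & \text{({\it strong collapsing})}\\[2pt]
 (A_k) & \Phi(\sum_{\vx\in I}\vx)\leq 1\text{ for all }I\subseteq S,\ |I|=k
     & \text{({\it $k$-collapsing})}\\[2pt]
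 (B) & \sum_{\vx\in S}\vx=\bm{0} & \text{({\it strong balancing})}
\end{array}$$
Let $C(k,n)$ be the largest size of a family satisfying $(A_k)$ in any
$n$-dimensional space. The vertices of a regular $(k+1)$-gon in $\ell^n_2$ and the
vectors $\pm\ve_i$ in $\ell^n_\infty$ show that $C(k,n)\geq\max\{k+1,2n\}$.

The bound $|S|\leq 2n$ under $(A)$ also follows from the classical estimate for
the $1$-summing constant, as noted in \cite{S16}. That estimate has recently been
refined by Lavi \cite{Lavi}, but it needs control of all signed sums. For $(A_k)$
the best results we know of are those of Swanepoel \cite[\S1.2]{S16}. He proves
that $(A_k)$ and $(B)$ together imply $|S|\leq\max\{k+1,2n\}$. Without $(B)$, and
for $k\geq3$, he proves
\begin{align}
 C(k,n)&=2n &&\text{if }\sqrt{6n^2+3n+1}-2n\leq k\leq 2n-\sqrt{n/2},\label{old1}\\
 C(k,n)&\leq\frac{2n(k-1)^2}{k^2-n} &&\text{if }\sqrt n<k\leq (n+1)/2,\label{old2}
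\end{align}
as well as some further exact values for $n\leq7$. He conjectures that
$C(k,n)=2n$ for $2n-\sqrt{n/2}\leq k\leq 2n-2$, and that $C(k,n)=k+1$ for
$k\geq 2n-1$.

We begin by showing that both conjectures are false. Nearly orthogonal Euclidean
vectors are used in \cite{S16} to construct examples with small $k$, and part (a)
of the next lemma is a form of that construction. Part (b) shows that they also
give examples with $k$ close to $|S|$.

\begin{lemma}\label{shift}
Let $r=m-k-1\geq1$. Let $\vg$ be a row of length $m$ with diagonal entry $1$ and all
other entries in $[-\delta,\delta]$. Then $(\vg+\varepsilon\one)/(1+\varepsilon)$ is
admissible for some $\varepsilon>-1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $(2k+1)\delta\leq1$;
\item[(b)] $(2r+1)\delta+2\sigma(\vg)/(k+1)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), $\varepsilon=-\delta$ puts all off-diagonal entries in $[-1/k,0]$.

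In case (b), write $\sigma=\sigma(\vg)$ and take
$\varepsilon=(r\delta-\sigma)/(k+1)$. Then $-2\varepsilon\leq1-(2r+1)\delta$, and in
particular $\varepsilon>-1$. Any $k$ off-diagonal positions leave out $r$ others, so
the corresponding entries of $\vg+\varepsilon\one$ have sum at least
$$\sigma-1-r\delta+k\varepsilon=-(1+\varepsilon).$$
Any $k-1$ off-diagonal positions leave out $r+1$ others, and give a sum of at most
\[\sigma-1+(r+1)\delta+(k-1)\varepsilon=(2r+1)\delta-1-2\varepsilon\leq0.\qedhere\]
\end{proof}

We apply this to equiangular lines obtained from a Hadamard matrix. Such systems
go back to Goethals and Seidel \cite{GS}. The two choices of signs in the proof give
what are called axial and centered frames in \cite{FJMPW}.

\begin{theorem}\label{thhad}
Suppose that there is a Hadamard matrix of order $t\geq4$, and let $d=t(t-1)/2$. Then
$C(k,d)\geq t^2$ for $2\leq k\leq t/2-1$, and $C(k,d+1)\geq t^2$ for
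$t^2-t/2\leq k\leq t^2-2$.
\end{theorem}
\begin{proof}
Let $\vh_1,\dots,\vh_t\in\{\pm1\}^t$ be pairwise orthogonal. In the $d$-dimensional
Euclidean space $\bigwedge^2\real{t}$ we have
$$\ipr{\ve_i\wedge\vh_j}{\ve_{i'}\wedge\vh_{j'}}
 =\ipr{\ve_i}{\ve_{i'}}\ipr{\vh_j}{\vh_{j'}}-\vh_{j'}(i)\vh_j(i').$$
Hence the $m=t^2$ vectors $\vv_{ij}=\ve_i\wedge\vh_j/\sqrt{t-1}$ are unit vectors
with mutual inner products $\pm\delta$, where $\delta=1/(t-1)$.

Let $\omega$ be the linear functional that adds the coefficients of
$\ve_1\wedge\ve_2$, $\ve_3\wedge\ve_4,\dots,\ve_{t-1}\wedge\ve_t$. Then
$\omega(\ve_i\wedge\vh_j)=\pm1$. After changing the signs of some $\vv_{ij}$ we may
assume that $\omega$ takes the same non-zero value on all of them, so that $\one$ lies in
the row space of their Gram matrix. If $k\leq t/2-1$, lemma~\ref{shift}(a) turns
this matrix into an admissible one of rank at most $d$.

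Next use the vectors $\vh_j(i)\,\ve_i\wedge\vh_j/\sqrt{t-1}$ instead. They have sum
$\bm{0}$, because $\sum_j\vh_j(i)\vh_j=t\ve_i$. So the rows of their Gram matrix have
sum $0$. If $1\leq t^2-k-1\leq t/2-1$, lemma~\ref{shift}(b) gives an admissible
matrix of rank at most $d+1$. In both cases lemma~\ref{dict} completes the proof.
\end{proof}

For $t=8$ we obtain $C(60,31)\geq C(60,29)\geq64$, where the first conjecture
predicts $C(60,31)=62$. For $t=4$ we obtain $C(14,7)\geq16$, where the second predicts $15$.
The formula $\max\{k+1,2n\}$ in fact fails on two whole intervals of values of $k$.

\begin{theorem}\label{thfail}
Let $0<\eta<1$ and let $n$ be sufficiently large in terms of $\eta$. Then
$C(k,n)>\max\{k+1,2n\}$ whenever
$$2\leq k\leq(1-\eta)\sqrt{n/2}\qquad\text{or}\qquad
 2n-(1-\eta)\sqrt{n/2}\leq k\leq1.05^n.$$
\end{theorem}
\begin{proof}
Given Euclidean unit vectors $\vv_i$, we may change their signs so that their sum
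$\vv$ is as short as possible. Then $\Phi_2(\vv-2\vv_i)\geq\Phi_2(\vv)$ gives
$\ipr{\vv_i}{\vv}\leq1$. Thus we can always arrange that the rows of the Gram matrix have sum at
most $1$.

Suppose first that $k\leq2n-1$. Let $t$ be the largest order of a Hadamard matrix with
$d=t(t-1)/2\leq n-1$. Paley's construction \cite[chapter 18]{vLW} provides the order
$p+1$ for each prime $p\equiv3\pmod4$, so $t\sim\sqrt{2n}$ by the prime number theorem for
arithmetic progressions. Take $2d+3\leq t^2$ of the vectors $\vv_{ij}$ from the
previous proof, with signs chosen as above. Regard them as lying in $\real{d}\subseteq\real{n-1}$, and add an
orthonormal basis of the orthogonal complement of $\real{d}$ together with its
negative. This gives $m=2n+1$ vectors. In their Gram matrix, the row of an added
vector has the form $\ve_i-\ve_j$ and is already admissible. To the other rows we apply
lemma~\ref{shift} with $\delta=1/(t-1)$ and $r=2n-k$. For large $n$, case (a) applies
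if $k\leq(1-\eta)\sqrt{n/2}$, and case (b) if $r\leq(1-\eta)\sqrt{n/2}$. The new rows
lie in the span of the old rows and $\one$, so we obtain an admissible matrix of rank at
most $n$. By lemma~\ref{dict}, $C(k,n)\geq2n+1$.

Now let $2n\leq k\leq1.05^n$ and $\delta=0.32$. Take a maximal subset of
$\{\pm1/\sqrt{n-1}\}^{n-1}$ with mutual inner products in $[-\delta,\delta]$. By
Hoeffding's inequality each of its members excludes a proportion of at most
$2e^{-\delta^2(n-1)/2}$ of all these vectors. Since $e^{\delta^2/2}>1.052$, the subset has at
least $m=k+2$ members for large $n$. Keep $m$ of them, choose signs as above, and apply
lemma~\ref{shift}(b) with $r=1$. This is allowed since $3\delta+2/(k+1)\leq1$ for $k\geq49$.
As before, $C(k,n)\geq m$.
\end{proof}

We turn to upper bounds. In \cite{S16} the equality $C(k,n)=k+1$ is proved for $k$
larger than a constant multiple of $n^{n+2}$. By theorem~\ref{thfail} the point from which
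it holds is at least exponential in $n$. We now show that it is at most exponential.

\begin{theorem}\label{thlarge}
If $k\geq e(n+1)\binom{2n}{n}$, then $C(k,n)=k+1$.
\end{theorem}
\begin{proof}
Otherwise there is an admissible matrix of order $m=k+2$ and rank at most $n$. Consider
its $i$th row $\va$, and put $\beta=-b_{k+1}\geq0$ and $\gamma=1-b_1$. By \eqref{top},
$\gamma-\beta\geq-b_k\geq0$ and $b_1\leq-(k-2)b_k\leq(k-2)(\gamma-\beta)$. With \eqref{adm} this gives
$$\sigma(\va)\leq1-\beta=\gamma-\beta+b_1\leq m(\gamma-\beta).$$
So the non-negative vector $\va+\beta\one$ has mean at most $\gamma$, while its
$i$th coordinate exceeds all the others by at least $\gamma$. Dividing by the mean, we obtain
a non-negative vector $\vg_i$ with
$$\sigma(\vg_i)=m\qquad\text{and}\qquad\vg_i(i)\geq\vg_i(j)+1\text{ for all }j\neq i.$$

Let $W$ be the span of the rows and $\one$, and let $P$ be the set of non-negative
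$\vp\in W$ with $\sigma(\vp)=m$. This polytope contains all the $\vg_i$, and its dimension
$d$ satisfies $1\leq d\leq n$. Volumes below are $d$-dimensional. Put $\rho=n/(n+1)$ and
$P_i=\set{\vp\in P}{\vp(i)<1/\rho}$. A point of $P$ has at most $\rho m$ coordinates of
size at least $1/\rho$, so $\sum_i\vol(P_i)\geq(1-\rho)m\vol(P)$.

For every point of $\vg_i-\rho P_i$, the $i$th coordinate is strictly larger than all the
others. These $m$ sets are therefore disjoint. They lie in $P-\rho P$, which is contained
in a translate of $P-P$ because $\rho P+(1-\rho)\one\subseteq P$. The Rogers-Shephard
inequality now gives $(1-\rho)\rho^dm\leq\binom{2d}{d}$. Since $\rho^d>1/e$, we obtain
$m<e(n+1)\binom{2n}{n}$, a contradiction.
\end{proof}

For fixed $k$ the growth of $C(k,n)$ is exponential in $n$. When $k=2$ there are
examples with $1.02^n$ vectors for large $n$ \cite{FLM}, and the upper bounds in
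\cite{S96} and \cite{S16} are of order $2^n$. In \cite{S16} the rank bound is applied to
entrywise powers of a matrix, a method found in \cite{Alon}. We obtain a much smaller base by
discarding the exceptional entries and using the Chebyshev polynomials $T_p$, defined by
$T_p(\cos\theta)=\cos p\theta$.

\begin{theorem}\label{thexp}
Let $p\geq1$ and $N=\binom{n+p}{p}$. If $T_p(2k+1)^2\geq2N$, then $C(k,n)\leq(8k-10)N$.
In particular, $C(2,n)<1.14^n$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
We may assume that $m=|S|\geq k+2$. Let $a_{ij}=f_i(\vx_j)$ be as in lemma~\ref{dict}.
A row has at most $k-2$ positive off-diagonal entries, and at most $k-1$ entries
less than $-1/k$. Join distinct $i$ and $j$ if $a_{ij}$ or $a_{ji}$ lies outside
$[-1/k,0]$. Every subgraph of this graph has average degree at most $4k-6$. So the graph
is $(4k-5)$-colourable, and has an independent set $I$ with $|I|\geq m/(4k-5)$.

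The matrix $(T_p(1+2ka_{ij}))_{i,j\in I}$ has $T=T_p(2k+1)$ on the diagonal and entries in
$[-1,1]$ elsewhere. Its rank is at most $N$, because each row lists the values at the
$\vx_j$ of a polynomial of degree at most $p$ on $\real{n}$. The rank lemma gives
$N\geq|I|T^2/(T^2+|I|)$, that is, $1/N\leq1/|I|+1/T^2$. Hence $|I|\leq2N$.

For $k=2$ take $p=\lceil n/35\rceil$. Then $N\leq\binom{36p}{p}\leq(36e)^p$ and
$T_p(5)^2\geq\frac14(5+\sqrt{24})^{2p}$. It remains to note that $36e<97.86$, while
$(5+\sqrt{24})^2>97.98$ and $1.14^{35}>98$.
\end{proof}

We now come to the bound $2n$. The proofs of \eqref{old1} and \eqref{old2} combine the rank
bound with a convex optimisation over the possible rows, and we follow that plan. The
difficulty is that for $m>4k-2$ the admissible row $(1,1-2/k,-1/k,\dots,-1/k)$ has
squared length greater than $2$. The new step is to subtract from each row a multiple of
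$\one$ proportional to its sum, which cannot increase the rank. For $m<2k$ this step is not
needed, and there our argument is a variant of the one in \cite{S16}.

\begin{lemma}\label{key}
Let $A$ be an admissible $m\times m$ matrix, let $r=m-k-1\geq1$ and $q=2k+1$, and put
$$\Lambda=\begin{cases}
 \max\{2,\,1+(m-1)/q^2\}&\text{if }m\geq2k,\\
 \max\{2,\,1+(m-1)/(4r(r+1))\}&\text{if }m<2k.
\end{cases}$$
Then $\rank A\geq m/\Lambda$. If $m\leq(2\min\{k,r\}+1)^2$, then $\rank A\geq m/2$, with
equality only if every row of $A$ has the form $\ve_i-\ve_j$.
\end{lemma}
\begin{proof}
Write an admissible row as $\va=(1,\vb)$, with the diagonal entry first and
$b_1\geq\dots\geq b_{m-1}$. We first show that $\vb$ is a convex combination of
non-increasing vectors of the following types:
\begin{enumerate}
\item[(I)] $s$ entries $-1/s$ and the rest $0$, where $1\leq s\leq k$;
\item[(II)] $s$ entries $-1/k$ and the rest $0$, where $s=0$ or $k<s\leq m-1$;
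\item[(III)] $t$ entries $(k-1-t)/(kt)$ and the rest $-1/k$, where
 $1\leq t\leq\min\{k-2,r\}$;
\item[(IV)] $t$ entries $(1-\rho)/(r+\rho)$ and the rest $-\rho/(r+\rho)$, where
 $r<t\leq k-2$ and $\rho=t/(k-1)$.
\end{enumerate}
For $1\leq t\leq m-2$ let $\rho_t=\min\{1,t/(k-1)\}$, and let $\vw_t\in\real{m-1}$ have its
first $t$ entries equal to $1-\rho_t$ and the rest equal to $-\rho_t$. Let $\vw_0=-\one$.
Then $\vb=\sum_{t=0}^{m-2}c_t\vw_t$ with
$$c_0=-\frac{b_1+\dots+b_{k-1}}{k-1}\geq0,\qquad c_t=b_t-b_{t+1}\geq0\quad(t\geq1),$$
because both sides have the same consecutive differences and the same sum of the first
$k-1$ entries. Let $L$ denote minus the sum of the last $k$ entries. Then
$$L(\vw_t)=\begin{cases}
 \min\{k,m-1-t\}&\text{if }t=0\text{ or }t\geq k-1,\\
 k\rho_t&\text{if }1\leq t\leq\min\{k-2,r\},\\
 r+\rho_t&\text{if }r<t\leq k-2.
\end{cases}$$
These numbers are positive, and $\sum_tc_tL(\vw_t)=L(\vb)\leq1$. So $\vb$ is a convex
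combination of $\bm{0}$ and the vectors $\vw_t/L(\vw_t)$, all of which are in the list.

For a number $\tau$ depending only on $k$ and $m$, to be chosen below, put
$$u=-\sigma(\va),\qquad\va'=\va+\tau u\one,\qquad\alpha=1+\tau u.$$
Thus $\alpha$ is the diagonal entry of $\va'$. We claim that
\begin{equation}\label{cone}
 \Phi_2(\va')\leq\sqrt\Lambda\,\alpha.
\end{equation}
The left side is convex in $\vb$ and the right side is affine, so it is enough to check
the four types. For type (I) we have $u=0$, $\alpha=1$ and $\Phi_2(\va')^2=1+1/s\leq2$,
whatever $\tau$ is. For the others we use
\begin{equation}\label{length}
 \Phi_2(\va)^2=1+\frac{u+1}{k}+E,\qquad\text{where }E=\sum_jb_j\Bigl(b_j+\frac1k\Bigr).
\end{equation}
For type (II), $E=0$ and $u\geq-1$. For type (III),
\begin{equation}\label{three}
 u=\frac mk-2,\qquad E=\frac{(k-1)(k-1-t)}{k^2t}<1-\frac1k.
\end{equation}

Suppose that $m\geq2k$. Then $r\geq k-1$, and type (IV) does not occur. Set
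$$\kappa=\max\Bigl\{\frac1k,\frac{m-1}{q^2}\Bigr\},\qquad M=1+\kappa q^2,\qquad
 \tau=\frac1{2k(q\kappa-1)}.$$
Then $M\geq m$, $0<\tau\leq1/(2k+2)$ and $\Lambda=\max\{2,1+\kappa\}$. As polynomials in $u$,
$$1+\frac{u+1}k-(2\tau-M\tau^2)u^2
 =(1+\kappa)(1+\tau u)^2-\Bigl(\kappa-\frac1k\Bigr)(1-2k\tau u)^2.$$
Indeed, on both sides the constant term is $1+1/k$, the coefficient of $u$ is
$2\tau(q\kappa-1)=1/k$, and that of $u^2$ is $\tau^2(1+4k+\kappa-4k^2\kappa)$. Since
$\Phi_2(\va')^2=\Phi_2(\va)^2-(2\tau-m\tau^2)u^2$, it follows from \eqref{length} that
\begin{equation}\label{square}
 \Phi_2(\va')^2\leq(1+\kappa)\alpha^2+E-\Bigl(\kappa-\frac1k\Bigr)(1-2k\tau u)^2.
\end{equation}
For type (II) we have $\alpha>0$, and \eqref{square} gives
$\Phi_2(\va')^2\leq(1+\kappa)\alpha^2$. For type (III) we have $u\geq0$, so $\alpha\geq1$.
Moreover, if $\kappa>1/k$, then $m=1+\kappa q^2>2kq\kappa$, whence $u>2(q\kappa-1)$ and
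$2k\tau u>2$. So whether or not $\kappa>1/k$, the term subtracted in \eqref{square} is at least
$\kappa-1/k$, and \eqref{three} gives
$$\Phi_2(\va')^2<(1+\kappa)\alpha^2+1-\kappa\leq\Lambda\alpha^2.$$

Suppose instead that $m<2k$, and set $\tau=0$. For type (II),
$\Phi_2(\va)^2=1+s/k^2<2$. For type (III) we have $u<0$, so $\Phi_2(\va)^2<2$ by
\eqref{length} and \eqref{three}. For type (IV) put $z=k-1-r\geq1$ and $y=\rho/(r+\rho)$. Then
$$\Phi_2(\vb)^2=\frac{(z+r)\rho-(z-1)\rho^2}{(r+\rho)^2}
 =\frac{(z+r)y-z(r+1)y^2}{r}\leq\frac{z+2r+r^2/z}{4r(r+1)},$$
by maximising over $y$. If $z\leq r^2$, the last numerator is at most $(r+1)^2<4r(r+1)$. If
$z>r^2$, it is less than $z+2r+1=m-1$. Thus $\Phi_2(\va)^2<\Lambda$, and \eqref{cone} is proved.

The vectors $\va'$ are the rows of $A(I-\tau J)$, where $I$ is the identity and $J$ the all-ones matrix. They are
non-zero, as no admissible row is constant. By \eqref{cone} and the rank lemma,
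$$\rank A\geq\rank A(I-\tau J)\geq m/\Lambda.$$

Finally, let $m\leq(2\min\{k,r\}+1)^2$. Then $\Lambda=2$, and $\kappa<1$ in the case
$m\geq2k$. The estimates above then show that \eqref{cone} is strict for every vector in the list
except $(0,\dots,0,-1)$. By convexity it is strict for every other admissible row as well. If
$\rank A=m/2$, then equality holds in \eqref{cone} for every row, and so every row has
$\vb=(0,\dots,0,-1)$.
\end{proof}

In the following theorem $\nu<\sqrt{n/2}$, and $k\geq\nu$ is equivalent to $n\leq2k(k+1)$.

\begin{theorem}\label{mainth}
Let $S$ be a family of vectors of norm at least $1$ in $(\real{n},\Phi)$ satisfying $(A_k)$,
and let $\nu=\frac12(\sqrt{2n+1}-1)$.
\begin{enumerate}
\item[(a)] If $\nu\leq k\leq2n-\nu$, then $|S|\leq2n$.
\item[(b)] If $\nu\leq k\leq2n-\nu-1$ and $|S|=2n$, then in suitable linear coordinates
$S=\set{\pm\ve_i}{1\leq i\leq n}$ and
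\begin{equation}\label{norms}
 \Phi_\infty\leq\Phi\leq\max\{\Phi_\infty,\Phi_1/h\},\qquad\text{where }h=\min\{k,2n-k\}.
\end{equation}
Conversely, for every norm satisfying \eqref{norms} the $\pm\ve_i$ are unit vectors
satisfying $(A_k)$.
\item[(c)] If $2k(k+1)<n<(2k+1)^2$, then
$$|S|\leq\frac{4k(k+1)\,n}{(2k+1)^2-n}.$$
This bound is attained for $n=(k+1)(2k+1)$ if there is a Hadamard matrix of order $2k+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that $S$ has a subfamily of size $m=2n+1$. Then $r=m-k-1\geq\nu>0$ and
$m=(2\nu+1)^2\leq(2\min\{k,r\}+1)^2$. Lemmas~\ref{dict} and~\ref{key} give $n\geq m/2$, a
contradiction.

(b) Now $m=2n$, and again $\min\{k,r\}\geq\nu$. By lemma~\ref{key} the matrix
$A=(f_i(\vx_j))$ has rank exactly $n$, and its $i$th row is $\ve_i-\ve_{\pi(i)}$ for some
$\pi(i)\neq i$. The rank of such a matrix is $m$ minus the number of components of the graph
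with edges $\{i,\pi(i)\}$. So this graph has $2n$ vertices, none isolated, and $n$ components.
It is therefore a perfect matching, and we may number the vectors so that $\pi$ exchanges $i$
and $n+i$ for $i\leq n$. For $i,j\leq n$, both $f_i(\vx_j)$ and $-f_i(\vx_{n+j})$ are then
equal to $1$ if $i=j$, and to $0$ otherwise. Taking $f_1,\dots,f_n$ as coordinates, we get
$\vx_j=\ve_j$, $\vx_{n+j}=-\ve_j$ and $\Phi_\infty\leq\Phi$.

The unit ball of $\max\{\Phi_\infty,\Phi_1/h\}$ is the convex hull of the vectors with $h$
coordinates equal to $\pm1$ and the others equal to $0$. Each of these is a sum of $k$ members
of $S$. This is clear if $k\leq n$. If $k>n$, add both $\ve_i$ and $-\ve_i$ for each of the
$n-h$ zero coordinates. So $(A_k)$ gives the second inequality in \eqref{norms}. Conversely, a
sum of $k$ of the vectors $\pm\ve_i$ has coordinates in $\{0,\pm1\}$, at most $h$ of them
non-zero. Under \eqref{norms} it has norm at most $1$, and $\Phi(\ve_i)=1$.

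(c) The stated bound is at least $2n$, so we may assume that $m=|S|>2n$. Then $m\geq2k\geq k+2$, and
lemmas~\ref{dict} and~\ref{key} give $m\leq\Lambda n$. Hence $\Lambda>2$, so that
$m\leq n+n(m-1)/(2k+1)^2$, which rearranges to the bound. For $n=(k+1)(2k+1)$ the bound equals
$(2k+2)^2$, and it is attained by theorem~\ref{thhad} with $t=2k+2$.
\end{proof}

The value $k=n$ lies in the range of (b) for every $n\geq2$, and \eqref{norms} then says that
$\Phi=\Phi_\infty$. Thus the full conclusion of \cite[theorem 3]{S96} follows from $(A_n)$
alone. For $n<k\leq2n-2$, on the other hand, the $\pm\ve_i$ satisfy $(A_k)$ and $(B)$ for the norm
$\max\{\Phi_\infty,\Phi_1/h\}$, whose unit ball is not a parallelotope. The uniqueness of
$\ell^n_\infty$ asserted under $(B)$ for $n\leq k\leq2n-2$ in \cite[\S1.2]{S16} should therefore be
restricted to $k=n$.

The bound in (c) coincides with the relative bound for equiangular lines at angle
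$\arccos(1/(2k+1))$ \cite{LS}. It equals $2n$ when $n=2k(k+1)+1$, so that
$$C(k,n)=2n\qquad\text{for all }k\leq n\leq2k^2+2k+1.$$
For example, $C(2,n)=2n$ for $n\leq13$, where \cite{S16} gives only $C(2,3)\leq9$ in dimension $3$.
Likewise $C(3,n)=2n$ for $n\leq25$, while $C(3,28)=64$. Part (c) also gives a bound linear in $n$
as long as $k\geq(\frac12+\eta)\sqrt n$ with $\eta>0$ fixed. Here $\frac12$ is best possible, since for
$k\leq(\frac12-\eta)\sqrt n$ there are families of size of order $n^{3/2}$ \cite{S16}.

For strictly convex norms, $(A)$ implies $|S|\leq n+1$ \cite{S99}. A third conjecture of
\cite[\S1.2]{S16} is that $(A_k)$ and $(B)$ imply $|S|\leq\max\{k+1,n+1\}$ for such norms. For unit
vectors and $k=2$ this is proved in \cite{FLM}. Adding a constant to a row also proves the general
case.

\begin{theorem}\label{thstrict}
If $\Phi$ is strictly convex and $S$ satisfies $(A_k)$ and $(B)$, then $|S|\leq\max\{k+1,n+1\}$.
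\end{theorem}
\begin{proof}
Suppose that $m=|S|\geq\max\{k,n\}+2$. By $(B)$ we may replace $k$ by $m-k$, so we assume that
$2\leq k\leq m/2$. There are numbers $z_j$, not all zero, with $\sum_jz_j=0$ and
$\sum_jz_j\vx_j=\bm{0}$. Scale them so that all $|z_j|\leq1$ and $z_i=1$ for some $i$. Consider the
admissible row $a_j=f_i(\vx_j)$, and let $c=-b_{k-1}\geq0$. By \eqref{adm}, the positive numbers among
the $a_j+c$ with $j\neq i$ have sum at most $(k-1)c$. Since $\sum_ja_j=\sum_ja_jz_j=0$, we have
$$mc=\sum_{j\neq i}(a_j+c)(1-z_j)\leq2(k-1)c.$$
Hence $c=0$, and \eqref{adm} gives $a_j\leq0$ for all $j\neq i$. The displayed equality now shows
that $a_j=0$ for all $j$ in $Z=\set{j}{z_j<1}$. Also $|Z|\geq m/2\geq k$, because
$\sum_j(1-z_j)=m$.

For each $I\subseteq Z$ with $|I|=k-1$, the vector $\vx_i+\sum_{j\in I}\vx_j$ lies in the unit ball,
and $f_i$ takes the value $1$ on it. By strict convexity it does not depend on $I$. So the $\vx_j$
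with $j\in Z$ are all equal, and a sum of $k$ of them has norm at least $k$, contradicting $(A_k)$.
\end{proof}

We do not know the least $n\geq k$ for which $C(k,n)>2n$. By theorem~\ref{mainth} it is at least
$2k^2+2k+2$, and it is at most $2k^2+3k+1$ if there is a Hadamard matrix of order $2k+2$. The best
exponential bases in theorems~\ref{thlarge} and~\ref{thexp} also remain to be found.

\end{document}
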